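\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{claim}[theorem]{}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Vect}{\mathrm{Vec}}

\begin{document}
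\title[Cotensor Coalgebras and the First Wedge Product]{Cotensor Coalgebras and the First Wedge Product in Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a coseparable subcoalgebra of a coalgebra $E$ in an abelian monoidal category, and let $\tD$ be the direct limit of its wedge powers. Ardizzoni proved that $\tD$ is hereditary if and only if it is formally smooth, if and only if it is a cotensor coalgebra over $D$. He assumed that all the inclusions between consecutive wedge powers cosplit. We show that it is enough for the single inclusion $D\to D\wedge_E D$ to cosplit, and we remove his assumptions of completeness, AB5 and right exactness. None of the remaining hypotheses can be omitted. Without the cosplitting there exist, over every field, a formally smooth coalgebra of dimension $7$ which is not a cotensor coalgebra over $D$, a hereditary coalgebra which is not formally smooth, and a coalgebra which is hereditary on one side only. We also treat non-coseparable $D$. In particular, for vector spaces, formal smoothness of $D$ suffices.
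\end{abstract}
\maketitle

\section*{Introduction}

Over a field, a bicomodule $N$ over a coalgebra $D$ gives rise to the cotensor coalgebra $T^c_D(N)$ of Nichols \cite{Ni}. Path coalgebras are the basic examples, and they are hereditary \cite{Ch}. Jara, Llena, Merino and \c{S}tefan \cite{JLMS} proved that, for a coalgebra with coseparable coradical $D$, being hereditary, being formally smooth and being a cotensor coalgebra over $D$ are equivalent. For algebras, the formal tubular neighbourhood theorem of Cuntz and Quillen \cite[\S 6]{CQ} identifies the completion of a quasi-free algebra along a quasi-free quotient with a completed tensor algebra.

Building on \cite{AMS1,AMS2}, Ardizzoni \cite{Ar1} carried the theorem of \cite{JLMS} over to an abelian monoidal category $\M$. Let $D$ be a subcoalgebra of $E$, let $D^n$ be its $n$-th wedge power and let $\tD=\varinjlim D^n$. Consider the following assertions.
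\begin{enumerate}
\item[(i)] $\tD$ is formally smooth.
\item[(ii)] $\tD$ is right hereditary.
\item[(ii$'$)] $\tD$ is left hereditary.
\item[(iii)] $\tD\simeq T^c_D(D^2/D)$ as coalgebras.
\item[(iv)] $\tD\simeq T^c_D(N)$ as coalgebras, for some $D$-bicomodule $N$.
\end{enumerate}
By \cite[Theorem 3.23]{Ar1}, they are equivalent provided that $D$ is coseparable, that \emph{every} inclusion $D^n\to D^{n+1}$ cosplits in $\M$, and that $\M$ is complete, cocomplete and AB5, with exact tensor functors commuting with denumerable coproducts. More recently, Heng and Stroi\'nski \cite{HS} described the hereditary algebras in a separable fusion category, up to Morita equivalence, as path algebras of species. There all monomorphisms cosplit. Their weaker result for general finite tensor categories again requires a splitting assumption.

Our purpose is to determine which of these hypotheses are needed. Theorem \ref{main} proves the equivalence assuming only that $D$ is coseparable, that $D\to D^2$ cosplits, and that denumerable coproducts exist and commute with $\ot$. The cosplitting of the higher inclusions becomes part of the conclusion.

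One would like to have the theorem with no cosplitting at all. That statement is false. In the setting of \cite{Ar1}, with the cosplitting hypothesis deleted, the valid implications are exactly
\[
\text{(iii)}\Leftrightarrow\text{(iv)}\Rightarrow\text{(i)}\Rightarrow\text{(ii) and (ii$'$)}
\]
and their consequences, and (iv) forces $D\to D^2$ to cosplit. See Proposition \ref{necessary} and Examples \ref{ex1}--\ref{ex3}. The hypothesis on coproducts cannot be omitted either (Example \ref{ex5}), and coseparability cannot be relaxed to formal smoothness (Example \ref{ex4}). Nevertheless, Theorem \ref{arbitrary} and Corollary \ref{allcotensor} recognize cotensor coalgebras over an arbitrary $D$, and Theorem \ref{vect} shows that for vector spaces formal smoothness of $D$ does suffice.

The proof in \cite{Ar1} constructs a morphism $\tD\to T^c_D(D^2/D)$, and for this the whole wedge filtration has to cosplit. We construct a morphism in the opposite direction, so that only the filtration of the cotensor coalgebra is used, and that one always cosplits. The tool is the classical step-by-step removal of Hochschild $2$-cocycles, applied to the description of $T^c_D(N)$ given in \cite{AMS1}. Theorem \ref{tubular} is thus a categorical form of the Cuntz--Quillen theorem. Three of the counterexamples come from the relative differential forms of \cite[\S2]{CQ}. The computations with these forms, and a technical result on vector spaces, are placed in two appendices.
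\medskip

\textbf{Notations.} A morphism \emph{cosplits} if it has a retraction. A subcoalgebra is a coalgebra homomorphism which is a monomorphism in $\M$. An isomorphism between coalgebras containing $D$ is \emph{under} $D$ if it restricts to the identity of $D$. Coactions are denoted by $\rho^l,\rho^r$. The category of vector spaces over a field $k$ is denoted by $\Vect$.

\section{Monoidal Categories}

\begin{claim}
Throughout, $(\M,\ot,\one)$ is \emph{abelian monoidal} in the sense of \cite{AMS1}: it is abelian, and the tensor functors are additive and left exact. Constraints are suppressed. We recall some standard facts, for which see \cite{AMS1,AMS2,Ar2}.

For coalgebras $B,C$ the category ${}^B\M^C$ of bicomodules is abelian, and its kernels, cokernels and coproducts are computed in $\M$. The cotensor product $\ct_C$ is associative and left exact, we have $X\ct_C(C\ot V)\simeq X\ot V$, and $({}^C\M^C,\ct_C,C)$ is abelian monoidal.

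Let $\I$ be the class of morphisms of (bi)comodules which cosplit in $\M$. The $\I$-injective objects of ${}^B\M^C$ are the retracts of the cofree objects $B\ot V\ot C$. One-sided comodules are the cases $B=\one$ and $C=\one$. In particular:
\begin{equation}\label{retract}
\text{if $X\in\M^C$ is $\I$-injective, then $X\ct_C(-)$ is a retract of $X\ot(-)$,}
\end{equation}
and symmetrically for left comodules. The relative functors $\Ext^n_\I$ have long exact sequences for the short exact sequences which split in $\M$. A right $C$-comodule $X$ has the standard $\I$-injective resolution $X\ot C\to X\ot C\ot C\to\cdots$.
\end{claim}

\begin{claim}
For $X\in{}^C\M^C$, the Hochschild cohomology $\rH^n(X,C)=\Ext_\I^n(X,C)$ is computed by the complex $\M(X,C^{\ot\bullet})$ with differential
\[
bf=(C\ot f)\rho^l+\sum_{i=1}^n(-1)^i(C^{\ot i-1}\ot\Delta\ot C^{\ot n-i})f+(-1)^{n+1}(f\ot C)\rho^r .
\]
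Set $\mho_C=\mathrm{Coker}(\Delta)$. The counit splits the sequence of bicomodules
\begin{equation}\label{mho}
0\to C\to C\ot C\to\mho_C\to0
\end{equation}
as a sequence of left comodules, and also as a sequence of right comodules.

The coalgebra $C$ is \emph{coseparable} if $\rH^1(-,C)=0$, that is, if $\Delta$ has a retraction in ${}^C\M^C$. In this case all $C$-comodules and $C$-bicomodules are $\I$-injective. It is \emph{formally smooth} if $\rH^2(-,C)=0$, that is, if $\mho_C$ is an $\I$-injective bicomodule. It is \emph{right hereditary} if $J/X$ is $\I$-injective whenever $J\in\M^C$ is $\I$-injective and $X\to J$ lies in $\I$. Equivalently, $\Ext^2_\I$ vanishes on $\M^C$. Left hereditary coalgebras are defined symmetrically.
\end{claim}

\begin{definition}
Let $D\to C$ be a coalgebra homomorphism. We say that $C$ is \emph{smooth along} $D$ if $\rH^2(X,C)=0$ for every $D$-bicomodule $X$, regarded as a $C$-bicomodule.
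\end{definition}

Let $u:B\to B'$ be a subcoalgebra whose cokernel $q:B'\to X$ satisfies $(q\ot q)\Delta=0$. By left exactness, the $B'$-coactions of $X$ factor through $B$, so that $X$ is a $B$-bicomodule. The next lemma is the usual property of Hochschild extensions (cf.\ \cite{AMS2}).

\begin{lemma}\label{extend}
In this situation, assume that $u$ cosplits in $\M$. If $g:B\to C$ is a coalgebra homomorphism and $\rH^2(X,C)=0$, then $g$ extends to a coalgebra homomorphism $B'\to C$. In particular, if $B$ is formally smooth, then $u$ has a coalgebra retraction.
\end{lemma}

\begin{proof}
Write $B'=B\oplus X$ and let $s:X\to B'$ be the injection. Then
\[
\Delta s=(u\ot s)\rho^l+(s\ot u)\rho^r+(u\ot u)\zeta
\]
for a unique $\zeta:X\to B\ot B$, and coassociativity gives $b\zeta=0$. Hence $(g\ot g)\zeta$ is a $2$-cocycle, and there is $h:X\to C$ with
\[
\Delta h=(g\ot h)\rho^l+(h\ot g)\rho^r+(g\ot g)\zeta .
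\]
So $(g,h):B'\to C$ is comultiplicative. Applying $\varepsilon\ot\varepsilon$ to the two displayed formulas gives $\varepsilon s=-(\varepsilon\ot\varepsilon)\zeta=\varepsilon h$, so it is also counital.
\end{proof}

Part (a) below is \cite[Theorem 3.22]{Ar1}. Part (b) is the only place where heredity enters the proof of the main theorem.

\begin{lemma}\label{hered}
Let $C$ be a coalgebra in $\M$.
\begin{enumerate}
\item[(a)] If $C$ is formally smooth, then it is right and left hereditary.
\item[(b)] If $C$ is right or left hereditary and $D\to C$ is a coalgebra homomorphism with $D$ coseparable, then $C$ is smooth along $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we consider right comodules only.

(a) For $X\in\M^C$, the functor $X\ct_C(-)$ takes \eqref{mho} to a sequence
\[
0\to X\to X\ot C\to X\ct_C\mho_C\to0
\]
which is split exact in $\M$. Its last term is a retract of $X\ot\mho_C\ot C$. Hence $\Ext^2_\I(-,X)=0$.

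(b) We work in ${}^D\M^C$. The standard resolution of the right $C$-comodule $D$ consists of the cofree bicomodules $D\ot C^{\ot n}\ot C$. The functor ${}^D\M^C(X,-)$ takes it to the Hochschild complex $\M(X,C^{\ot\bullet})$. Therefore
\[
\rH^n(X,C)\simeq\Ext^n_\I(X,D)\qquad\text{for every }X\in{}^D\M^C .
\]
It remains to see that $Q=(D\ot C)/D$ is $\I$-injective in ${}^D\M^C$. Since $C$ is right hereditary, $Q$ is a retract of $Q\ot C$ in $\M^C$. Hence $D\ot Q$ is a retract of $D\ot Q\ot C$ in ${}^D\M^C$. If $\gamma$ is a bicomodule retraction of $\Delta_D$, then $\gamma\ct_DQ:D\ot Q\to Q$ is a retraction of $\rho^l$ in ${}^D\M^C$. So $Q$ is a retract of a cofree bicomodule.
\end{proof}

\section{Wedge and cotensor products}

\begin{claim}\label{wedge}
From now on $\delta:D\to E$ is a subcoalgebra with cokernel $p:E\to L$. For $n\geq1$ set
\[
\phi_n=p^{\ot n}\Delta^{n-1}:E\to L^{\ot n},\qquad (D^n,\delta_n)=\mathrm{Ker}(\phi_n),
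\]
where $\Delta^{n-1}:E\to E^{\ot n}$ is the iterated comultiplication. The $D^n$ form an increasing chain of subcoalgebras of $E$, with $D^1=D$ and $D^2=D\wedge_ED$. If $\M$ has denumerable coproducts, then $\tD=\varinjlim D^n$ exists and is also the direct limit as a coalgebra \cite[Proposition 1.10]{AMS1}. In particular, $\delta_n$ factors through a coalgebra homomorphism $\tD\to E$. We put
\[
M=D^2/D\subseteq L ,
\]
which is a $D$-bicomodule. The morphism $\overline\Delta:L\to L\ot L$ defined by $\overline\Delta p=\phi_2$ has kernel $M$. By coassociativity,
\begin{equation}\label{phi}
\phi_{n+1}=(L^{\ot i-1}\ot\overline\Delta\ot L^{\ot n-i})\phi_n\qquad(1\le i\le n).
\end{equation}
\end{claim}

\begin{claim}
We abbreviate $\ct_D$ to $\ct$. For a $D$-bicomodule $N$ set $N^{\ct0}=D$ and $T_n(N)=\bigoplus_{m<n}N^{\ct m}$. This is a coalgebra, whose comultiplication on $N^{\ct m}$ is the sum of the canonical morphisms
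\[
N^{\ct m}\simeq N^{\ct i}\ct N^{\ct j}\to N^{\ct i}\ot N^{\ct j},\qquad i+j=m .
\]
The inclusion $T_n(N)\to T_{n+1}(N)$ is an extension as in Lemma \ref{extend}, and the coactions of its cokernel $N^{\ct n}$ factor through $D$. If $\M$ has denumerable coproducts, the cotensor coalgebra is $T^c_D(N)=\varinjlim T_n(N)$; see \cite[\S2]{AMS1}. The projection $p_0:T^c_D(N)\to D$ is a coalgebra homomorphism, and the projection $p_1:T^c_D(N)\to N$ is a morphism of $D$-bicomodules.
\end{claim}

Versions of the following lemma occur in \cite[Theorem 3.15]{Ar1} and \cite[\S2]{AM}. We need it without extra hypotheses.

\begin{lemma}\label{psi}
The morphism $\phi_n\delta_{n+1}$ factors through $M^{\ct n}\subseteq L^{\ot n}$. The resulting morphism $\psi_n:D^{n+1}\to M^{\ct n}$ has kernel $D^n$.
\end{lemma}

\begin{proof}
By \eqref{phi} and left exactness, $\phi_n\delta_{n+1}$ factors through each of the subobjects $L^{\ot i-1}\ot M\ot L^{\ot n-i}$. Their intersection is $M^{\ot n}$, again by left exactness. Since $p$ is a morphism of $E$-bicomodules, $\phi_n$ equalizes the two $E$-coactions between any two adjacent factors. On $M$ these coactions factor through $D$, and
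\[
M^{\ot i}\ot D\ot M^{\ot n-i}\to L^{\ot i}\ot E\ot L^{\ot n-i}
\]
is a monomorphism. So $\phi_n\delta_{n+1}$ factors through $M^{\ct n}$. The last assertion is the definition of $D^n$.
\end{proof}

\begin{proposition}\label{compare}
Let $g_n:T_n(M)\to E$, $n\geq1$, be a compatible family of coalgebra homomorphisms. Assume that $g_1=\delta$ and that $pg_2$ restricts to the inclusion $M\to L$. Then every $g_n$ is an isomorphism of $T_n(M)$ onto $D^n$.
\end{proposition}

\begin{proof}
We have $\phi_ng_{n+1}=(pg_{n+1})^{\ot n}\Delta^{n-1}$. On $M^{\ct m}$, the components of $\Delta^{n-1}$ lie in the objects $M^{\ct a_1}\ot\dots\ot M^{\ct a_n}$ with $a_1+\dots+a_n=m$. As $p\delta=0$, only those with all $a_i\geq1$ contribute. Hence $\phi_ng_{n+1}$ vanishes on $M^{\ct m}$ for $m<n$, and on $M^{\ct n}$ it is the inclusion into $L^{\ot n}$.

It follows that $g_n=\delta_nf_n$ for some $f_n:T_n(M)\to D^n$, and that $\psi_nf_{n+1}$ is the projection onto $M^{\ct n}$. In particular $\psi_n$ is an epimorphism. By Lemma \ref{psi}, the rows of the commutative diagram
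\[
\begin{array}{ccccccccc}
0&\to&T_n(M)&\longrightarrow&T_{n+1}(M)&\longrightarrow&M^{\ct n}&\to&0\\
&&\ \big\downarrow{\scriptstyle f_n}&&\ \ \big\downarrow{\scriptstyle f_{n+1}}&&\big\|\\
0&\to&D^n&\longrightarrow&D^{n+1}&\overset{\psi_n}{\longrightarrow}&M^{\ct n}&\to&0
\end{array}
\]
are exact. Since $f_1$ is the identity, every $f_n$ is an isomorphism by induction.
\end{proof}

The next result is not needed for the main theorem. It records what survives when nothing cosplits.

\begin{proposition}\label{graded}
Assume that the tensor functors are exact and that $E$ is right or left hereditary. Then $\psi_n$ induces an isomorphism $D^{n+1}/D^n\simeq M^{\ct n}$, for every subcoalgebra $D$ and every $n\geq1$.
\end{proposition}

\begin{proof}
Say that $E$ is right hereditary. For $V\in\M^E$ and $W\in{}^E\M$, let $\mathrm{Cotor}^n(V,W)$ be the cohomology of the complex $V\ot E^{\ot\bullet}\ot W$, obtained by applying $(-)\ct_EW$ to the standard resolution of $V$. As $\ot$ is exact, there are long exact sequences for all short exact sequences in either variable. The standard resolution of $V$ is homotopy equivalent to one of length at most one, and of length zero if $V=E$. Hence $\mathrm{Cotor}^1(L,W)\simeq\mathrm{Cotor}^2(D,W)=0$, and $L\ct_E(-)$ is exact.

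Regard $\phi_n$ as a morphism $E\to L^{\ct_En}$. Then $\phi_{n+1}$ is the composite of $E\to L\simeq L\ct_EE$ with $L\ct_E\phi_n$, so every $\phi_n$ is an epimorphism. By \eqref{phi}, the inverse image of $M^{\ct n}$ under $\phi_n$ is contained in $D^{n+1}$. So $\psi_n$ is an epimorphism.
\end{proof}

Part (b) below was proved in \cite[Theorem 4.15]{AMS1} for complete AB5 categories with exact tensor functors.

\begin{proposition}\label{Tsmooth}
Assume that $\M$ has denumerable coproducts. Let $N$ be a $D$-bicomodule and let $T=T^c_D(N)$.
\begin{enumerate}
\item[(a)] If $T$ is smooth along $D$, then $D$ is formally smooth and $N$ is $\I$-injective.
\item[(b)] If $D$ is formally smooth, $N$ is $\I$-injective and denumerable coproducts commute with $\ot$, then $T$ is formally smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $p_0$ is a coalgebra retraction of the inclusion $\iota:D\to T$, the group $\rH^2(X,D)$ is a retract of $\rH^2(X,T)$ for $X\in{}^D\M^D$. So $D$ is formally smooth.

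Let $X\to Y$ be a morphism of $D$-bicomodules in $\I$, and let $f:X\to N$ be a morphism of $D$-bicomodules. By Lemma \ref{extend}, the homomorphism $T_2(X)\to T$ induced by $f$ extends to $T_2(Y)$. The restriction $h:Y\to T$ of this extension satisfies $\Delta h=(\iota\ot h)\rho^l+(h\ot\iota)\rho^r$. Applying $p_0\ot p_1$ and $p_1\ot p_0$, we see that $p_1h$ is a morphism of bicomodules. It extends $f$.

(b) By \eqref{retract}, the functor $(-)\ct N$ preserves denumerable coproducts, and hence so does each $(-)\ct N^{\ct j}$. Thus $T\simeq D\oplus(T\ct N)$ as right $D$-comodules. Since $T\ct N$ is a retract of $T\ot N\ot D$, the right $D$-comodule $T$ is $\I$-injective. So $T\ct(-)$ preserves denumerable coproducts too.

Consider the functor $G=T\ct(-)\ct T:{}^D\M^D\to{}^T\M^T$. It takes $D\ot V\ot D$ to $T\ot V\ot T$, and so it preserves $\I$-injectives. By the above,
\[
G(D)=\bigoplus_{i,j}N^{\ct i}\ct N^{\ct j},\qquad G(N)=\bigoplus_{i,j}N^{\ct i}\ct N\ct N^{\ct j}.
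\]
Let $\alpha:T\to T\ct T$ be induced by $\Delta$, and let $\beta=G(p_1)(\alpha\ct T-T\ct\alpha)$. These are morphisms of $T$-bicomodules, and we have the sequence
\begin{equation}\label{seq1}
0\to T\overset{\alpha}{\longrightarrow}G(D)\overset{\beta}{\longrightarrow}G(N)\to0 .
\end{equation}
In total degree $n$ its terms consist of $1$, $n+1$ and $n$ copies of $N^{\ct n}$. There $\alpha$ is the diagonal, and $\beta$ is given by the integer matrix $(x_0,\dots,x_n)\mapsto(x_1-x_0,\dots,x_n-x_{n-1})$. So \eqref{seq1} is split exact in $\M$.

Applying $T\ct(-)$ to \eqref{mho} for $D$, we get a sequence of right $D$-comodules
\[
0\to T\to T\ot D\to T\ct\mho_D\to0
\]
which is split exact in $\M$. It splits in $\M^D$, because $T$ is $\I$-injective there. Applying $(-)\ct T$, we find that the sequence of $T$-bicomodules
\begin{equation}\label{seq2}
0\to G(D)\to T\ot T\to G(\mho_D)\to0
\end{equation}
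is split exact in $\M$. The bicomodules $T\ot T$, $G(\mho_D)$ and $G(N)$ are $\I$-injective. Hence \eqref{seq2} gives $\Ext^2_\I(-,G(D))=0$, and then \eqref{seq1} gives $\Ext^2_\I(-,T)=0$.
\end{proof}

\section{Main results}

We keep the notation of \ref{wedge}.

\begin{theorem}\label{tubular}
Assume that $D\to D^2$ has a coalgebra retraction. Assume also that $\delta_2$ is a composite of coalgebra homomorphisms $D^2\to C\to E$, where $C$ is smooth along $D$. Then the direct systems of coalgebras $(T_n(M))_n$ and $(D^n)_n$ are isomorphic under $D$.

In particular, if $\M$ has denumerable coproducts, $D\to D^2$ has a coalgebra retraction, and either $E$ or $\tD$ is smooth along $D$, then $\tD\simeq T^c_D(M)$ under $D$.
\end{theorem}

\begin{proof}
Let $r:D^2\to D$ be the retraction and $q:D^2\to M$ the projection. We have
\[
(r\ot r)\Delta=\Delta r,\quad(r\ot q)\Delta=\rho^lq,\quad(q\ot r)\Delta=\rho^rq,\quad(q\ot q)\Delta=0 .
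\]
So $(r,q):D^2\to T_2(M)$ is an isomorphism of coalgebras. Let $h_2:T_2(M)\to C$ be its inverse followed by $D^2\to C$. The cokernel of $T_n(M)\to T_{n+1}(M)$ is a $D$-bicomodule, so Lemma \ref{extend} extends $h_2$ successively to coalgebra homomorphisms $h_n:T_n(M)\to C$. Their composites with $C\to E$ satisfy the hypotheses of Proposition \ref{compare}. For the last assertion take $C=E$ or $C=\tD$, and pass to direct limits.
\end{proof}

\begin{remark}
The first assertion involves no infinite colimits. It therefore dualizes to algebras in any abelian category with an additive right exact tensor product, such as bimodules over a ring. For vector spaces the dual statement contains the theorem of \cite[\S6]{CQ}.
\end{remark}

\begin{theorem}\label{arbitrary}
Assume that denumerable coproducts exist in $\M$ and commute with $\ot$. For an arbitrary subcoalgebra $D$ of $E$, the following assertions are equivalent.
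\begin{enumerate}
\item[(a)] $D$ and $\tD$ are formally smooth, and $D\to D^2$ cosplits in $\M$.
\item[(b)] $\tD$ is formally smooth, and $D\to D^2$ has a coalgebra retraction.
\item[(c)] $\tD$ is smooth along $D$, and $D\to D^2$ has a coalgebra retraction.
\item[(d)] $D$ is formally smooth, $M$ is $\I$-injective, and $\tD\simeq T^c_D(M)$ under $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) follows from Lemma \ref{extend}, and (b)$\Rightarrow$(c) is clear. Theorem \ref{tubular} and Proposition \ref{Tsmooth}(a) give (c)$\Rightarrow$(d). If (d) holds, then $\tD$ is formally smooth by Proposition \ref{Tsmooth}(b), and $D^2\to\tD\simeq T^c_D(M)\to D$ is a retraction of $D\to D^2$.
\end{proof}

\begin{theorem}\label{main}
Let $\M$ be an abelian monoidal category with denumerable coproducts, and let $D$ be a subcoalgebra of a coalgebra $E$ in $\M$. Assume that
\begin{enumerate}
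\item[1)] $D$ is coseparable;
\item[2)] the inclusion $D\to D\wedge_ED$ cosplits in $\M$;
\item[3)] denumerable coproducts commute with $\ot$.
\end{enumerate}
Then the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $\tD$ is formally smooth.
\item[(ii)] $\tD$ is right hereditary.
\item[(ii$'$)] $\tD$ is left hereditary.
\item[(iii)] $\tD\simeq T^c_D((D\wedge_ED)/D)$ as coalgebras.
\item[(iv)] $\tD\simeq T^c_D(N)$ as coalgebras, for some $D$-bicomodule $N$.
\end{enumerate}
They hold whenever $E$ is right or left hereditary. When they hold, the isomorphism in {\rm(iii)} can be chosen under $D$, and every $D^n\to D^{n+1}$ cosplits in $\M$. Hypothesis {\rm3)} is used only for {\rm(iv)$\Rightarrow$(i)}.
\end{theorem}

\begin{proof}
By 1), 2) and Lemma \ref{extend}, the inclusion $D\to D^2$ has a coalgebra retraction. Lemma \ref{hered}(a) shows that (i) implies (ii) and (ii$'$).

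If $\tD$ or $E$ is hereditary on one side, it is smooth along $D$ by Lemma \ref{hered}(b). Theorem \ref{tubular} then gives (iii), with an isomorphism under $D$. It also identifies $D^n\to D^{n+1}$ with $T_n(M)\to T_{n+1}(M)$, which cosplits.

Clearly (iii) implies (iv). Finally, by 1), $D$ is formally smooth and every $D$-bicomodule is $\I$-injective. So (iv) implies (i) by Proposition \ref{Tsmooth}(b).
\end{proof}

Hypothesis 2) is clearly necessary for an isomorphism under $D$. In the setting of \cite{Ar1} it is necessary for any isomorphism.

\begin{proposition}\label{necessary}
Let $\M$ be cocomplete and AB5, with exact tensor functors, and let $D$ be coseparable. If {\rm(iv)} holds, then $D\to D^2$ cosplits in $\M$.
\end{proposition}

\begin{proof}
Let $C=\tD$, and let $D'\subseteq C$ be the image of the summand $D$ of $T^c_D(N)$. Both $D$ and $D'$ are coseparable, and $C$ is the union of the wedge powers in $C$ of either of them. We show that $D'\subseteq D$. By symmetry $D=D'$, so $D$ is a direct summand of $C$ in $\M$, and hence of $D^2$.

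Consider the subcoalgebra $F=D\cap D'$ of $D'$, and let $L'=D'/F$. By \eqref{retract}, the functor $F\ct_{D'}(-)$ is exact. Since $F\ct_{D'}F\to F\ct_{D'}D'$ is an isomorphism, $F\ct_{D'}L'=0$. Therefore $L'\simeq D'\ct_{D'}L'\to L'\ct_{D'}L'$ is a monomorphism. By \eqref{phi}, all the wedge powers of $F$ in $D'$ are equal to $F$. Since $L'\to C/D$ is a monomorphism, these are the intersections of $D'$ with the wedge powers of $D$ in $C$. By AB5 their union is $D'$. So $F=D'$.
\end{proof}

Since right exactness is no longer required, Theorem \ref{main} applies to categories of bicomodules. This characterizes all cotensor coalgebras.

\begin{corollary}\label{allcotensor}
Let $\M$ be cocomplete and AB5, with denumerable coproducts commuting with $\ot$, and let $D$ be any subcoalgebra of $E$. Then $\tD$ is isomorphic under $D$ to some $T^c_D(N)$ if and only if there is a coalgebra retraction $\tD\to D$ which makes $\tD$ a right hereditary coalgebra in $({}^D\M^D,\ct,D)$. The same holds with ``left hereditary'' or ``formally smooth'' in place of ``right hereditary''.
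\end{corollary}

\begin{proof}
Denumerable coproducts are exact, so they commute with $\ct$. A coalgebra retraction makes $\tD$ a coalgebra in ${}^D\M^D$. The unit object $D$ is a coseparable subcoalgebra of it, and the counit cosplits the inclusion. The wedge powers of $D$ in $\tD$ are the same in ${}^D\M^D$ as in $\M$, because cotensor powers are subobjects of tensor powers, and they are the $D^n$ by \cite[Lemma 3.18]{Ar1}. Moreover $T^c_D(N)$, with the retraction $p_0$, is the cotensor coalgebra of $N$ over the unit object of ${}^D\M^D$. Now apply Theorem \ref{main} in ${}^D\M^D$.
\end{proof}

For vector spaces, coseparability can be replaced by formal smoothness. By Proposition \ref{Tsmooth}(a), no weaker condition on $D$ would do.

\begin{theorem}\label{vect}
Let $E$ be a coalgebra over an arbitrary field and let $D$ be a formally smooth subcoalgebra. The following assertions are equivalent.
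\begin{enumerate}
\item[(a)] $\tD$ is formally smooth.
\item[(b)] $\tD$ is right (equivalently, left) hereditary.
\item[(c)] $D^2/D$ is an injective $D$-bicomodule and $\tD\simeq T^c_D(D^2/D)$ under $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{hered}(a) gives (a)$\Rightarrow$(b), on both sides. If $\tD$ is hereditary on one side, it is smooth along $D$ by Proposition \ref{field}. By Lemma \ref{extend}, $D\to D^2$ has a coalgebra retraction. So Theorem \ref{arbitrary} gives (b)$\Rightarrow$(c)$\Rightarrow$(a).
\end{proof}

Unlike in \cite{JLMS}, the coradical need not be coseparable here. For example, let $D=\bigcup_n(k[x]/(f^n))^*$ with $f$ irreducible and inseparable. Its coradical is not coseparable. But $D$ is formally smooth, since the action of $x\ot1-1\ot x$ on $D\ot D$ induces an isomorphism $\mho_D\simeq D\ot D$.

\section{Examples}

We show that none of the hypotheses 1), 2), 3) of Theorem \ref{main} can be omitted. All the categories below are Grothendieck categories with exact tensor functors, linear over a field $k$. In each example $E=\tD$.

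The first three examples work over every field and satisfy all the hypotheses of \cite[Theorem 3.23]{Ar1} except the cosplitting. They use the coalgebras $C(R,S)$ of Appendix \ref{appA}, which are dual to the algebras $A=\Omega_RS$ of relative differential forms.

\begin{example}[{(i) does not imply (iv)}]\label{ex1}
Let $\M$ be the category of non-negatively graded chain complexes of vector spaces. Let $R$ be the algebra of upper triangular $2\times2$ matrices. Its indecomposable injective modules are $V_2=k^2$ and the one-dimensional quotient $V_1$ of $V_2$. Embed $R$ in the separable algebra $S=\mathrm{End}(V_1)\times\mathrm{End}(V_2)$. Every $S$-module is injective over $R$, and $R$ is formally smooth, being a path algebra. By Corollary \ref{forms}(a), $C=C(R,S)$ is formally smooth in $\M$. The subcoalgebra $D=S^*$ has dimension $5$.

We have
\[
S\ot_RS\simeq\bigoplus_{i,j}V_i\ot\Hom_R(V_j,V_i)^*\ot V_j^* .
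\]
Here $\Hom_R(V_1,V_2)=0$, and the other three Hom spaces are one-dimensional. So $A^1\simeq\mathrm{Ker}(S\ot_RS\to S)\simeq V_1\ot V_2^*$, and $A^2=A^1\ot_SA^1=0$. Thus $C=D^2$ has dimension $7$. The differential $S\to A^1$ is not zero, because its image generates $A^1$. Hence the zeroth homology of $C$ has dimension less than $5$. On the other hand, every $T^c_D(N)$ has $D$ as a direct summand in $\M$, so its zeroth homology has dimension at least $5$. Therefore (iv) fails.
\end{example}

\begin{example}[{(ii) and (ii$'$) do not imply (i)}]\label{ex2}
Let $\V$ be the category of complexes of vector spaces, with differential $\partial$ of degree $-1$, and let $\M=\Ch_{\geq0}(\V)$. Let $\Lambda=k[\theta]/(\theta^2)$, with $\theta$ of degree $1$ and $\partial\theta=1$. Set
\[
R=\Lambda\times k,\qquad S=\iHom(R,R)=R\ot R^*,
\]
with $R\subseteq S$ acting by left multiplication. Since $\one$ is a direct summand of $R$ in $\V$, the evaluation $R^*\ot R\to\one$ has a section $\sigma$. Then $R\ot\sigma\ot R^*$ is a bimodule section of the multiplication of $S$. So $S$ is separable in $\V$.

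On a left $\Lambda$-module $Y$ in $\V$ we have $\partial\theta+\theta\partial=1$. Hence the natural map $\Lambda\ot\mathrm{Ker}(\partial)\to Y$ is an isomorphism. The same applies to right modules and, by naturality, to modules in $\Ch(\V)$. Thus every one-sided $R$-module in $\Ch(\V)$ is a retract of a free one. By Corollary \ref{forms}(b), $C=C(R,S)$ is right and left hereditary.

Let $F:\M\to\Vect$ take the total homology with respect to the outer differential $d$, forgetting $\partial$ and the gradings. By the K\"unneth formula, $F$ is additive and strong monoidal. Such a functor preserves formal smoothness. Indeed, $F(\mho_C)=\mho_{F(C)}$ because \eqref{mho} splits in $\M$, and $F$ takes retracts of cofree bicomodules to retracts of cofree bicomodules.

As an ordinary algebra $R$ is self-injective, so $S=R\oplus S'$ as ordinary right $R$-modules. By \eqref{d}, $d$ vanishes on $R\ot_R(S/R)^{\ot_Rn}$, and it maps $S'\ot_R(S/R)^{\ot_Rn}$ bijectively onto $R\ot_R(S/R)^{\ot_R(n+1)}$. So the cohomology of $A$ is $R$, and $F(C)=R^*$. This coalgebra is not formally smooth in $\Vect$, because $k[\theta]/(\theta^2)$ has infinite global dimension. Hence $C$ is not formally smooth in $\M$.
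\end{example}

\begin{example}[{(ii) does not imply (ii$'$)}]\label{ex3}
Let $\M$, $C$, $D$ be as in Example \ref{ex2}. Endow $\M'=\M\times\M^C\times\Vect$ with the tensor product of triangular matrices,
\[
(V,X,U)\ot(V',X',U')=\big(V\ot V',\ (V\ot X')\oplus(X\ot_kU'),\ U\ot_kU'\big).
\]
The unit is $(\one,0,k)$, and the tensor functors are exact and preserve coproducts. Then $C'=(C,0,0)$ is a coalgebra in $\M'$, and it is the union of the wedge powers of the coseparable subcoalgebra $(D,0,0)$. Since $(V,X,U)\ot C'=(V\ot C,0,0)$, the right $C'$-comodules are the objects $(V,0,0)$ with $V\in\M^C$. So $C'$ is right hereditary.

The object $(0,C,0)$ is a left $C'$-comodule via $\Delta$, and the cokernel of its coaction is $(0,\mho_C,0)$. If $C'$ were left hereditary, this cokernel would be $\I$-injective. Then $\mho_C$ would be a retract of $C\ot\mho_C$ in ${}^C\M^C$. By \eqref{mho}, $C\ot\mho_C$ is a retract of $C\ot C\ot C$ in ${}^C\M^C$. So $C$ would be formally smooth, contrary to Example \ref{ex2}.

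Reversing the tensor product of $\M'$ shows that (ii$'$) does not imply (ii).
\end{example}

\begin{example}[{Formal smoothness of $D$ is not enough}]\label{ex4}
Let $k$ have characteristic $0$, let $U=k[t]$ be the Hopf algebra with $t$ primitive, and let $\M$ be the category of $U$-modules. The regular module $D=U$ is a coalgebra in $\M$. Write $D\ot D=k[t_1,t_2]$. The operator $\partial/\partial t_1-\partial/\partial t_2$ is a surjective endomorphism of $D\ot D$ in ${}^D\M^D$, with kernel $k[t_1+t_2]=\Delta(D)$. So $\mho_D\simeq D\ot D$, and $D$ is formally smooth. It is not coseparable, since it is not cosemisimple as a $k$-coalgebra.

Let $E=T^c_D(D)=D\ot P$, where $P=T^c_k(k)$ carries the trivial action. Then $D^n=T_n(D)$, so $\tD=E$ and all the inclusions $D^n\to D^{n+1}$ cosplit. By Proposition \ref{Tsmooth}(a), $E$ is not formally smooth.

A right $E$-comodule in $\M$ is a Hopf module over $U$ together with a locally nilpotent endomorphism. By the fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{Sw}, taking coinvariants is an equivalence from $\M^E$ to the category of $P$-comodules. It takes $V\ot E$ to the injective comodule $V\ot P$. So the $\I$-injective objects of $\M^E$ are exactly the injective ones. Since $P$ is hereditary, $E$ is right hereditary, and by symmetry it is left hereditary. Thus (ii) and (ii$'$) hold but (i) fails, in contrast with Theorem \ref{vect}.
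\end{example}

\begin{example}[{Hypothesis 3) is needed}]\label{ex5}
Let $\M$ be the category of $k$-linear endofunctors of $\Vect$ which preserve $\aleph_1$-filtered colimits, with composition as tensor product. The tensor functors are exact because $\Vect$ is semisimple. Let $D=\one$, let $N(V)=\prod_{i\geq1}V$, and let $E=T=T^c_\one(N)$. Then $D^n=T_n(N)$, so 1), 2) and (iii) hold. We show that $T$ is not left hereditary, and hence not formally smooth.

The space $T(V)$ consists of the $V$-valued functions on words in $x_1,x_2,\dots$ which vanish on all sufficiently long words. The coalgebras over the comonad $T$ form the category $\mathcal T$ of left $k\langle x_1,x_2,\dots\rangle$-modules in which each element is killed by all sufficiently long words. The action on $T(V)$ is $(uf)(w)=f(wu)$, and $T(V)$ is injective in $\mathcal T$. Each $Y\in\mathcal T$ embeds in $T(Y)$ by $y\mapsto(w\mapsto wy)$, and $Y\ot_k(-)$ is a left $T$-comodule in $\M$. If $T$ were left hereditary, evaluation at $k$ would show that $T(Y)/Y$ is injective in $\mathcal T$.

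Take $Y=\bigoplus_{i\geq1}k[x]/(x^i)$, with generators $y_i$, where $x_1$ acts as $x$ and the other letters act as zero. In the module of all $Y$-valued functions on words, define $f$ by
\[
f(x_1^{n+1}x_i)=x^ny_i\qquad(n\geq0,\ i\geq1),
\]
and $f=0$ on all other words. Then $f\notin T(Y)$, while $x_if\in T(Y)$ and $x_jx_if\in Y$ for all $i,j$. So $(T(Y)+kf)/Y$ lies in $\mathcal T$, and it is an extension of the trivial module $k$ by $T(Y)/Y$. If this extension split, there would be $g\in T(Y)$ with $z_i:=x_i(f-g)\in Y$ for all $i$. Choose $m$ such that $g$ vanishes on words of length greater than $m$. Evaluating at $x_1^{m+1}$ gives $x^my_i=x^{m+1}z_i$, which is impossible for $i>m$.
\end{example}

\appendix

\section{Coalgebras dual to differential forms}\label{appA}

\begin{claim}
Let $\V$ be either $\Vect$ or the category of $\mathbb Z$-graded complexes of vector spaces. Let $\Ch(\V)$ be the category of complexes in $\V$, with differential $d$ and $X^n=X_{-n}$. Both categories are closed symmetric monoidal, with internal hom $\iHom$; Koszul signs are understood. Let $\M=\Ch_{\geq0}(\V)$ consist of the $X$ with $X_n=0$ for $n<0$. For $W\in\Ch(\V)$ put $Z^0W=\mathrm{Ker}(d:W^0\to W^1)$.

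For an algebra $A$ and a bimodule $W$ in $\V$ or in $\Ch(\V)$, let $\HH^n(A,W)$ be the cohomology of the Hochschild complex of morphisms $A^{\ot n}\to W$ in that category. The group $\HH^2(A,W)$ classifies the square-zero extensions of $A$ by $W$ which split in the category. For two left, or two right, $A$-modules $X,Y$, the group $\HH^n(A,\iHom(Y,X))$ is the relative Ext. It vanishes for $n\geq1$ if $Y$ is a retract of a free module.
\end{claim}

\begin{claim}
Let $R\subseteq S$ be finite-dimensional algebras in $\V$, with $S$ separable in $\V$. The algebra $A=\Omega_RS$ of relative differential forms \cite[\S2]{CQ} is given by
\begin{equation}\label{d}
A^n=S\ot_R(S/R)^{\ot_Rn},\qquad d(s_0\ot\bar s_1\ot\dots\ot\bar s_n)=1\ot\bar s_0\ot\bar s_1\ot\dots\ot\bar s_n .
\end{equation}
It is an algebra in $\Ch(\V)$, and as a graded algebra it is the tensor algebra of $A^1$ over $S$. It has the following universal property. If $B$ is an algebra in $\Ch(\V)$, then every algebra morphism $\tau:S\to B^0$ in $\V$ with $d\tau(R)=0$ extends uniquely to $A\to B$, by $s_0\,ds_1\cdots ds_n\mapsto\tau(s_0)\,d\tau(s_1)\cdots d\tau(s_n)$.

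Let $C=C(R,S)$ be the graded dual of $A$. It is a coalgebra in $\M$, and $D=C_0=S^*$ is a coseparable subcoalgebra. Since $(A^{\geq1})^n=A^{\geq n}$, we have $D^n=C_{<n}$ and $\tD=C$.

Each $A^n$ is finite-dimensional, so $X\ot C^{\ot n}\simeq\iHom(A^{\ot n},X)$ for $X\in\M$. Thus $C$-comodules are $A$-modules, and the standard complexes are identified with Hochschild complexes. We obtain
\begin{equation}\label{dictionary}
\rH^n(X,C)\simeq\HH^n(A,\iHom(X,\one)),\qquad\Ext_\I^n(Y,X)\simeq\HH^n(A,\iHom(Y,X)),
\end{equation}
the first for bicomodules, the second for right or for left comodules.
\end{claim}

\begin{lemma}\label{restrict}
Assume that
\begin{equation}\label{star}
\HH^1(R,\iHom(S,X))=0\quad\text{for every left $S$-module $X$ in $\V$.}
\end{equation}
Then the restriction $\HH^2(A,W)\to\HH^2(R,Z^0W)$ is injective for every $A$-bimodule $W$ in $\Ch(\V)$.
\end{lemma}

\begin{proof}
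Since $S$ is separable, the $S$-bimodule $W^0$ is a retract of $\iHom(S,W^0)$. So $\HH^1(R,W^0)=0$.

Let $0\to W\to B\to A\to0$ represent a class whose restriction is zero. Then there is an algebra morphism $\sigma:R\to Z^0B$ lifting the inclusion $R\to A$. Since $S$ is separable, $B^0\to S$ has an algebra section $\tau$ in $\V$. The difference $\tau|_R-\sigma$ is a derivation $R\to W^0$, so it has the form $r\mapsto rw-wr$ for some $w:\one\to W^0$. Replacing $\tau$ by $(1+w)\tau(1-w)$, we get $\tau|_R=\sigma$, and hence $d\tau(R)=0$. By the universal property, $\tau$ extends to an algebra section of $B\to A$. So the class is zero.
\end{proof}

\begin{corollary}\label{forms}
Let $C=C(R,S)$.
\begin{enumerate}
\item[(a)] If \eqref{star} holds and $\HH^2(R,-)=0$ in $\V$, then $C$ is formally smooth in $\M$.
\item[(b)] If every left and every right $R$-module in $\Ch(\V)$ is a retract of a free one, then $C$ is right and left hereditary in $\M$.
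\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{dictionary} and Lemma \ref{restrict}. In (b), condition \eqref{star} holds because $S$ is a retract of a free $R$-module. For two right, or two left, comodules $X,Y$, the group $\Ext^2_\I(Y,X)$ therefore embeds in $\HH^2(R,Z^0\iHom(Y,X))$. This is the group $\HH^2(R,\iHom(Y,X))$ computed in $\Ch(\V)$, which vanishes by hypothesis.
\end{proof}

\section{A technical result to prove Theorem \ref{vect}}

In $\Vect$ all monomorphisms cosplit, so relative and absolute homological algebra coincide.

\begin{proposition}\label{field}
Let $C$ be a right or left hereditary coalgebra over a field, and let $D$ be a formally smooth subcoalgebra. Then $C$ is smooth along $D$.
\end{proposition}

\begin{proof}
Say that $C$ is right hereditary. The complex $J^\bullet=D\ot C^{\ot\bullet}\ot D$ is obtained by applying $(-)\ct_CD$ to the standard resolution of the right $C$-comodule $D$. That resolution is homotopy equivalent to one of length at most one, so $J^\bullet$ is exact in degrees $\geq2$. Hence $J^1\to J^2\to\cdots$ is an injective resolution of the $D$-bicomodule $Z=\mathrm{Ker}(J^1\to J^2)$. For a $D$-bicomodule $X$, the complex of bicomodule maps $X\to J^\bullet$ is the Hochschild complex. Therefore
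\begin{equation}\label{shift}
\rH^{n+1}(X,C)\simeq\Ext^n(X,Z)\qquad(n\geq1),
\end{equation}
where $\Ext$ is taken in $D$-bicomodules. We must show that $Z$ is injective.

First, $Z$ has injective dimension at most $2$. Indeed, \eqref{mho} yields an exact sequence
\[
0\to Z\to D\ot Z\to\mho_D\ct Z\to0 .
\]
As $D$ is formally smooth, both $D\ot Z$ and $\mho_D\ct Z$ are retracts of bicomodules $D\ot V$ with $V$ a right $D$-comodule. Such bicomodules have injective dimension at most $1$, because $D$ is hereditary. By \eqref{shift}, $\rH^4(X,C)=0$ for every $D$-bicomodule $X$.

Next, let $U$ be a finite-dimensional left $D$-comodule and $V$ a right $D$-comodule. The isomorphisms $\Hom(U\ot V,C^{\ot n})\simeq\Hom(V,U^*\ot C^{\ot n})$ identify $\rH^n(U\ot V,C)$ with $\Ext^n(V,U^*)$ in right $C$-comodules. So $\rH^n(U\ot V,C)=0$ for $n\geq2$.

Now let $X$ be a finite-dimensional $D$-bicomodule. Its coactions factor through a finite-dimensional subcoalgebra $B$ of $D$. So $X$ embeds in $(B\ot X)\ot B$, which has the form $U\ot V$ just considered, with a finite-dimensional cokernel $X'$. The long exact sequence gives $\rH^n(X,C)\simeq\rH^{n+1}(X',C)$ for $n\geq2$. Applying this twice, we get
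\[
\Ext^1(X,Z)\simeq\rH^2(X,C)\simeq\rH^4(X'',C)=0 .
\]
Every bicomodule is the union of its finite-dimensional sub-bicomodules, so $Z$ is injective by Baer's criterion.
\end{proof}

\end{document}
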